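\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,tikz-cd,fullpage,enumitem,hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\rH}{\mathrm H}
\newcommand{\rHt}{\widetilde{\mathrm H}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\Kthreen}{\mathrm{K}3^{[n]}}
\newcommand{\OG}{\mathrm{OG}10}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
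\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Kah}{Kah}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ks}{ks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hyperholomorphic kernels from transverse Lagrangian fibrations via spectral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartlieb--Shah \cite{HS} showed that two transverse Lagrangian fibrations on a hyperk\"ahler manifold of $\Kthreen$- or $\OG$-type give rise to a twisted hyperholomorphic vector bundle. We give a short proof, in which stability comes from the irreducibility of a spectral cover and the condition on Chern classes comes from a Leray spectral sequence.
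\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stable vector bundle on a hyperk\"ahler manifold deforms along a twistor line as soon as its first two Chern classes stay of Hodge type \cite{Ver}. Applied to Fourier--Mukai kernels, this theorem of Verbitsky spreads a single derived equivalence over a whole deformation class. Buskin \cite{Bus} and Markman \cite{Mar} used it to prove that rational Hodge isometries are algebraic for K3 surfaces and for varieties of $\Kthreen$-type. Markman's bundles then led Maulik--Shen--Yin--Zhang \cite{MSYZ} to the D-equivalence conjecture for the latter.

Developing an idea of Kapustka--Kapustka \cite{KK}, Hartlieb--Shah \cite{HS} found kernels of this kind which also exist in $\OG$-type. From them they derived the Lefschetz standard conjecture and the D-equivalence conjecture in that type. Their starting point is a diagram
\begin{equation}\label{eq:diagram}
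\begin{tikzcd}
X \arrow[rd,"\pi_X"'] && Y \arrow[ld,"\pi_1"] \arrow[rd,"\pi_2"'] && Z \arrow[ld,"\pi_Z"]\\
&\bbP^n&&\bbP^n&
\end{tikzcd}
\end{equation}
of Lagrangian fibrations on projective hyperk\"ahler manifolds of $\Kthreen$- or $\OG$-type. Here $(\pi_1,\pi_2)$ is finite, $\pi_X$ and $\pi_Z$ are compactified Jacobian or intermediate Jacobian fibrations with integral fibers, and $\pi_1$ and $\pi_2$ are Tate--Shafarevich twists of these. Twisted Poincar\'e sheaves give equivalences
\[
\Db(X,-\alpha_X)\iso\Db(Y)\iso\Db(Z,\alpha_Z),
\]
and $\cQ\in\Db(X\times Z,\alpha_X\boxtimes\alpha_Z)$ denotes the kernel of the composition. Put $\eta_i=c_1(\pi_i^*\cO(1))$ and $k=(\eta_1,\eta_2)$. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorems 1.3 and 5.8]{HS}}]\label{thm:main}
In this situation, the following hold.
\begin{enumerate}
\item The object $\cQ$ is a twisted vector bundle of rank $n!k^n$.
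\item It is hyperholomorphic. That is, there are a Hodge isometry $\psi\colon\rH^2(X,\bbR)\iso\rH^2(Z,\bbR)$ and a nonempty open cone $\cC\subset\Kah(X)$ such that, for all $\omega\in\cC$, the class $\psi(\omega)$ is K\"ahler, $\cQ$ is slope-stable for $\omega+\psi(\omega)$, and the normalized Chern character $\kappa(\cQ)$ stays of Hodge type along the diagonal twistor line.
\item The classes $\alpha_X,\alpha_Z$ are topologically trivial, and the cohomological transform of $\cQ$ is LLV-equivariant. Up to sign, $\psi$ is the restriction to $\rH^2$ of the isometry of extended Mukai lattices induced by $\kappa(\cQ)\sqrt{\td(X\times Z)}$. In particular, $\psi$ is rational.
\end{enumerate}
\end{theorem}

Part (iii) is included because \cite{HS} builds it into the meaning of the word ``hyperholomorphic''. We make no assumption on the Picard rank of $Y$.

The proof in \cite{HS} shows that $\cQ$ is stable on every slice $\{x\}\times Z$ and $X\times\{z\}$. This rests on Bottini's theory of twisted atomic sheaves \cite{Bot} and O'Grady's chamber structure for modular sheaves \cite{OG}. The isometry $\psi$ is obtained from the cohomological action of the twisted Poincar\'e sheaves and from \cite{Tae,Mar}. It is then computed with Beckmann's extended Mukai vectors \cite{Bec} in order to match the chambers on $X$ and $Z$. In $\Kthreen$-type, Bai \cite{Bai} has since deformed $\cQ$ to one of Markman's bundles, again using extended Mukai vectors.

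We replace these tools by two observations.
\begin{itemize}
\item On a general fiber of $X\times Z\to\bbP^n\times\bbP^n$, the bundle $\cQ$ is a sum of distinct, numerically equivalent line bundles, and its spectral cover is $Y$ itself. As $Y$ is irreducible, stability can be proved directly on the product. The same splitting shows that $\psi$ matches the isotropic rays of the two fibrations, which is all we need to know about $\psi$.
\item If a twisted vector bundle $\cE$ on $X\times Z$ induces an equivalence, then $\rH^2(\cEnd_0\,\cE)$ is isomorphic to each of $\rH^1(T_X)$ and $\rH^1(T_Z)$. Hence $\bbP(\cE)$ follows every small deformation of $X$, for a unique deformation of $Z$. This produces both $\psi$ and the condition on $\kappa(\cE)$.
\end{itemize}
Given the Poincar\'e sheaves, which are needed to define $\cQ$, parts (i) and (ii) thus use only classical tools. For part (iii) we move $\bbP(\cQ)$ to a nearby point where it is untwisted, and apply Taelman's theorem there.

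Both observations have antecedents. The stability argument adapts that of Friedman--Morgan--Witten for elliptic fibrations \cite[Section 7]{FMW}. Integral supports and the Cohen--Macaulay property are also what drive Bottini's stability and local freeness results \cite[Section 6]{Bot}. Deforming a kernel by balancing its two partial Atiyah classes goes back to Toda \cite{Tod}; see also \cite{AT}. A reduction to Taelman's theorem by a different deformation, that of the Poincar\'e sheaf, appears in \cite[Proposition 3.9]{Bot}.

\subsection{Outline of the paper}
Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:kernels} attaches a Hodge isometry to any locally free kernel. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:main}, and part (iii) in Section~\ref{sec:llv}.

\section{Background}\label{sec:background}

All hyperk\"ahler manifolds below have dimension $2n\ge4$ and belong to one fixed deformation type, $\Kthreen$ or $\OG$. We suppress pullbacks of cohomology classes to products.

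\subsection{The cohomology of \texorpdfstring{hyperk\"ahler}{hyperkahler} manifolds}
We write $(-,-)$ for the Beauville--Bogomolov--Fujiki form and use the following standard facts \cite{Huy}. The form has signature $(1,b_2-3)$ on $\rH^{1,1}(X,\bbR)$, and $X$ is projective if some integral $(1,1)$-class has positive square. The germ $\Def(X)$ is smooth, and the period map identifies it with a germ of the quadric $(\sigma,\sigma)=0$ in $\bbP(\rH^2(X,\bbC))$. The Fujiki constant is $1$ in our two types, so for an isotropic class $\eta$ the polarized Fujiki relation reads
\begin{equation}\label{eq:fujiki}
\int_X\eta^na_1\cdots a_n=n!\prod_{i=1}^n(\eta,a_i),\qquad a_i\in\rH^2(X,\bbR).
\end{equation}

The rest of this subsection is used only in Section~\ref{sec:llv}. The LLV algebra $\fg(X)$ is generated by the Lefschetz $\mathfrak{sl}_2$-triples acting on $\rH^*(X,\bbQ)$, so it depends only on the graded cohomology ring. It is the special orthogonal Lie algebra of the extended Mukai lattice $\rHt(X,\bbQ)$, the orthogonal sum of $\rH^2(X,\bbQ)$ and a hyperbolic plane. The Weil operator, which acts on $\rH^{p,q}(X)$ by $p-q$, lies in $\fg(X)_\bbC$, and its $2$-eigenspace in $\rHt(X,\bbC)$ is $\rH^{2,0}(X)$; see \cite{LL,Tae}. An isometry $\Psi\colon\rH^*(X,\bbQ)\to\rH^*(Z,\bbQ)$ for the Mukai pairing is \emph{LLV-equivariant} if $\Psi\fg(X)\Psi^{-1}=\fg(Z)$.

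\begin{theorem}[{\cite[Theorem A and Section 4]{Tae}}]\label{thm:taelman}
Let $X,Z$ be projective, and let $\Psi$ be the cohomological transform of an untwisted equivalence $\Db(X)\simeq\Db(Z)$. Then $\Psi$ is LLV-equivariant. There is an isometry $\widetilde\Psi\colon\rHt(X,\bbQ)\iso\rHt(Z,\bbQ)$, unique up to sign, which is equivariant for the resulting isomorphism $\fg(X)\simeq\fg(Z)$.
\end{theorem}

The same conclusions hold for multiplication by $\exp(\beta)$ with $\beta\in\rH^2(X,\bbQ)$, since cup product with $\beta$ belongs to $\fg(X)$.

\subsection{Twisted vector bundles on products}
Let $\cE$ be a twisted vector bundle of rank $r$ on $M=X\times Z$. The class $\kappa(\cE)\in\rH^*(M,\bbQ)$ is the $r$-th root of $\ch(\cE^{\otimes r}\otimes\det(\cE)^{-1})$ with constant term $r$. It is a topological characteristic class of the projective bundle $\bbP(\cE)$, and equals $\ch(\cE)\exp(-c_1(\cE)/r)$ if $\cE$ is untwisted. Its part of degree four is $\kappa_2(\cE)=-c_2(\cEnd\,\cE)/2r$.

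For a twisted subsheaf $\cG\subset\cE$ of rank $\ell$, the line bundle $\det(\cG)^r\otimes\det(\cE)^{-\ell}$ is untwisted. Let $\lambda(\cG)$ be its first Chern class. Then $\cE$ is \emph{slope-stable} for a K\"ahler class $\omega$ on $M$ if $\lambda(\cG)\,\omega^{4n-1}<0$ for all saturated $\cG$ with $0<\ell<r$.

Let $\psi\colon\rH^2(X,\bbR)\iso\rH^2(Z,\bbR)$ be a Hodge isometry such that $\omega$ and $\psi(\omega)$ are K\"ahler classes on $X$ and $Z$. Acting on periods, $\psi$ identifies the bases of the two twistor families. Their fiber product is the family over the \emph{diagonal twistor line} \cite[Section 5]{Mar}.

\subsection{Poincar\texorpdfstring{\'e}{e} sheaves}\label{sec:poincare}
In \eqref{eq:diagram}, each of $\pi_X,\pi_Z$ is either the degree zero compactified Jacobian of a complete linear system of integral curves on a polarized K3 surface, or the Laza--Sacc\`a--Voisin fibration of a cubic fourfold that is very good in the sense used in \cite{HS}. These fibrations are flat, have integral fibers, and have a zero section. As in \cite{HS}, a Tate--Shafarevich twist is a member of the degenerate twistor family. It is locally isomorphic to the original fibration over $\bbP^n$, and globally diffeomorphic to it over $\bbP^n$ \cite{AR}. Thus $\pi_1$ and $\pi_2$ are flat, have integral fibers, and admit $C^\infty$ sections.

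\begin{theorem}[{\cite{Ari}, \cite[Theorem 3.3]{Bot}, \cite[Theorem 6.7]{Yu}}]\label{thm:poincare}
There are a class $\alpha_X\in\Br(X)$ and an $\alpha_X$-twisted maximal Cohen--Macaulay sheaf $\cP_1$ of generic rank one on $X\times_{\bbP^n}Y$ which induces an equivalence $\Db(X,-\alpha_X)\iso\Db(Y)$. Likewise, there is such a sheaf $\cP_2$ on $Y\times_{\bbP^n}Z$ which induces $\Db(Y)\iso\Db(Z,\alpha_Z)$.
\end{theorem}

We use nothing else about these sheaves. Being maximal Cohen--Macaulay, $\cP_1$ is invertible on the smooth locus of $X\times_{\bbP^n}Y$. This locus contains $(x,y)$ whenever $\pi_X$ is smooth at $x$ or $\pi_1$ is smooth at $y$. The same applies to $\cP_2$. Recall also that the kernel of an equivalence induces an equivalence in the opposite direction, as one sees by transposing its convolution inverse.

\section{Hodge isometries from locally free kernels}\label{sec:kernels}

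In this section $X$ and $Z$ are any projective hyperk\"ahler manifolds, and $\cE$ is a twisted vector bundle on $M=X\times Z$ inducing an equivalence of twisted derived categories. Let $\cEnd_0\,\cE$ be the bundle of traceless endomorphisms, and let $a\in\rH^1(M,\Omega_M\otimes\cEnd_0\,\cE)$ be the Atiyah class of $\bbP(\cE)$. Write the K\"unneth component of $\kappa_2(\cE)$ in $\rH^2(X)\otimes\rH^2(Z)$ as $\sum u_i\otimes v_i$, and define
\[
\psi_0\colon\rH^2(X,\bbQ)\to\rH^2(Z,\bbQ),\qquad\psi_0(u)=\sum(u_i,u)\,v_i.
\]
This is a morphism of Hodge structures.

\begin{lemma}\label{lem:atiyah}
We have $\rH^1(M,\cEnd_0\,\cE)=0$, and contraction with $a$ gives isomorphisms
\[
\rH^1(X,T_X)\iso\rH^2(M,\cEnd_0\,\cE)\xleftarrow{\sim}\rH^1(Z,T_Z).
\]
Moreover, $\psi_0$ is nonzero on $\rH^{2,0}(X)$.
\end{lemma}

\begin{proof}
Let $q\colon M\to X$ be the projection and $\cE_x=\cE|_{\{x\}\times Z}$. The equivalence gives isomorphisms of algebras
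\begin{equation}\label{eq:ext}
\textstyle\bigwedge^*T_xX=\Ext^*(\cO_x,\cO_x)\iso\rH^*(Z,\cEnd\,\cE_x),
\end{equation}
which in degree one are the Kodaira--Spencer maps $\ks$ of the family $\cE$; cf.\ \cite[Lemma 4.4]{Bri}. By cohomology and base change, $\ks$ and the cup product therefore identify $\bigwedge^iT_X$ with $R^iq_*\cEnd\,\cE$. Now $\cEnd\,\cE=\cO_M\oplus\cEnd_0\,\cE$, and $R^iq_*\cO_M$ is $\cO_X,0,\cO_X$ for $i=0,1,2$. Hence
\[
q_*\cEnd_0\,\cE=0,\qquad R^1q_*\cEnd_0\,\cE\simeq T_X,\qquad\cO_X\oplus R^2q_*\cEnd_0\,\cE\simeq\textstyle\bigwedge^2T_X.
\]
Since $h^0(T_X)=0$ and $h^0(\bigwedge^2T_X)=1$, neither $R^1q_*\cEnd_0\,\cE$ nor $R^2q_*\cEnd_0\,\cE$ has a nonzero section. The Leray spectral sequence gives $\rH^1(\cEnd_0\,\cE)=0$ and an edge isomorphism $\rH^1(T_X)\iso\rH^2(\cEnd_0\,\cE)$. This is contraction with $a$, because the $X$-component of $a$ is adjoint to a morphism $T_X[-1]\to Rq_*\cEnd_0\,\cE$ inducing $\ks$ on the first cohomology sheaf. The claim for $Z$ is symmetric.

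In Hodge cohomology, $\kappa_2(\cE)$ is a nonzero multiple of $\tr(a^2)$. Its component in $\rH^0(\Omega^2_X)\otimes\rH^2(\cO_Z)$ is thus a nonzero multiple of Mukai's form
\[
v\wedge w\longmapsto\tr(\ks(v)\ks(w)),\qquad v,w\in T_xX;
\]
see \cite[Chapter 10]{HL}. By \eqref{eq:ext}, the products $\ks(v)\ks(w)$ span $\rH^2(\cEnd\,\cE_x)$, which the trace maps onto $\rH^2(\cO_Z)$. So this component is nonzero. Therefore $\psi_0$ is nonzero on $\rH^{0,2}(X)$, and by conjugation on $\rH^{2,0}(X)$.
\end{proof}

\begin{proposition}\label{prop:deform}
There is a number $m>0$ such that $\psi=\pm\psi_0/\sqrt m$ is a Hodge isometry. For either sign, it has the following properties.
\begin{enumerate}
\item Let $S\subset\Def(X)\times\Def(Z)$ be the germ of pairs $(X_s,Z_s)$ with $\psi(\rH^{2,0}(X_s))=\rH^{2,0}(Z_s)$. Then $\bbP(\cE)$ extends to a projective bundle on the family $\cX\times_S\cZ$.
\item If $\omega$ and $\psi(\omega)$ are K\"ahler, then $\kappa(\cE)$ stays of Hodge type along the diagonal twistor line.
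\end{enumerate}
\end{proposition}

\begin{proof}
Put $P=\bbP(\cE)$. Small deformations of the manifold $P$ are projective bundles over deformations of $M$, by the stability of fiber structures \cite{Kod,Hor}. The resulting map
\[
\Def(P)\to\Def(M)=\Def(X)\times\Def(Z)
\]
acts on tangent vectors and obstructions through the exact sequence
\[
\rH^1(\cEnd_0\,\cE)\to\rH^1(T_P)\to\rH^1(T_M)\xrightarrow{a}\rH^2(\cEnd_0\,\cE)\to\rH^2(T_P)\to\rH^2(T_M).
\]
By Lemma~\ref{lem:atiyah}, the last arrow is injective. As $M$ is unobstructed, $\Def(P)$ is smooth. The lemma also shows that $\rH^1(T_P)$ maps isomorphically onto each summand of $\rH^1(T_M)=\rH^1(T_X)\oplus\rH^1(T_Z)$. Thus $\Def(P)$ embeds as the graph $S$ of an isomorphism $\Def(X)\simeq\Def(Z)$.

For every $s\in S$, the class $\kappa(\cE)$ is a characteristic class of a holomorphic projective bundle on $X_s\times Z_s$, so it is of Hodge type there. Hence $\psi_0$ maps $\rH^{2,0}(X_s)$ into $\rH^{2,0}(Z_s)$. The quadratic form $(\psi_0u,\psi_0u)$ therefore vanishes on an open subset of the irreducible quadric $(u,u)=0$, so it equals $m(u,u)$ for some $m\in\bbQ$. If $\sigma$ spans $\rH^{2,0}(X)$, then $\psi_0\sigma\ne0$, and so
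\[
m(\sigma,\bar\sigma)=(\psi_0\sigma,\overline{\psi_0\sigma})>0.
\]
Thus $m>0$ and $\psi$ is an isometry. By the local Torelli theorem, $S$ is the germ described in (i).

Near its base point, a diagonal twistor line lies in $S$. The locus on the line where $\kappa(\cE)$ is of Hodge type is closed analytic, so it is the whole line.
\end{proof}

\section{The main construction}\label{sec:main}

We return to \eqref{eq:diagram}. Set $B=\bbP^n\times\bbP^n$, $\varphi=(\pi_1,\pi_2)$ and $f=\pi_X\times\pi_Z$, and consider the cartesian square
\[
\begin{tikzcd}
W=X\times_{\bbP^n}Y\times_{\bbP^n}Z \arrow[r]\arrow[d,"p"'] & Y\arrow[d,"\varphi"]\\
M=X\times Z\arrow[r,"f"] & B.
\end{tikzcd}
\]
The map $\varphi$ is a finite map between smooth varieties of the same dimension, hence flat. By \eqref{eq:fujiki}, its degree is $r=\int_Y\eta_1^n\eta_2^n=n!k^n$. So $p$ is finite and flat of degree $r$. The scheme $W$ is integral, since it is flat over $Y$ with integral fibers. Let $B^\circ\subset B$ be the dense open set over which $f$ is smooth and $\varphi$ is \'etale. We write $\eta_X,\eta_Z$ for the pullbacks of the hyperplane class under $\pi_X,\pi_Z$.

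\subsection{The convolution}

\begin{lemma}\label{lem:spectral}
We have $\cQ=p_*\cR$ for a twisted sheaf $\cR$ on $W$ which is invertible over $B^\circ$, and $\cQ$ is locally free of rank $r$. For $b\in B^\circ$, the components of $p^{-1}(M_b)$ give a decomposition into twisted line bundles
\[
\cQ|_{M_b}=\bigoplus_{y\in\varphi^{-1}(b)}\cL_y,
\]
where $\Hom(\cL_y,\cL_{y'})=0$ and $c_1(\cL_y\otimes\cL_{y'}^{-1})=0$ for $y\neq y'$.
\end{lemma}

\begin{proof}
The pullbacks of $\cP_1$ and $\cP_2$ to the smooth $6n$-fold $X\times Y\times Z$ are Cohen--Macaulay of codimension $n$, so locally they have free resolutions of length $n$. The tensor product of these resolutions has length $2n$, and it is exact away from $W$, which has codimension $2n$. By the acyclicity lemma of Peskine--Szpiro \cite{PS}, it resolves the ordinary tensor product $\cR$, which is a twisted $\cO_W$-module. In particular, $\cR$ has depth $4n$ at each closed point of its support. As $p$ is finite, $\cQ=p_*\cR$ is maximal Cohen--Macaulay on $M$, hence locally free. Over $B^\circ$ both $\cP_i$ are invertible, and thus so is $\cR$. This gives the rank and the decomposition.

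For $b=(b_1,b_2)$ we have $\cL_y=\cP_{1,y}\boxtimes\cP_{2,y}$, where $\cP_{1,y}$ on $X_{b_1}$ and $\cP_{2,y}$ on $Z_{b_2}$ are the images of $\cO_y$ under the two equivalences. The K\"unneth formula and $\Hom(\cO_y,\cO_{y'})=0$ give the first vanishing. For the second, $\cP_{i,y}$ and $\cP_{i,y'}$ belong to one family of twisted line bundles, parametrized by the connected fiber $\pi_i^{-1}(b_i)$.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:fiber}
Let $\cG\subset\cQ$ be saturated of rank $\ell$, with $0<\ell<r$. For general $b\in B$, the class $-\lambda(\cG)|_{M_b}$ is the class of a nonzero effective divisor.
\end{lemma}

\begin{proof}
For general $b$, the restriction $\cG_b$ is a saturated subsheaf of $\bigoplus\cL_y$ of rank $\ell$, and is therefore reflexive. Choose $I\subset\varphi^{-1}(b)$ with $\ell$ elements such that the projection
\[
u\colon\cG_b\to\bigoplus_{y\in I}\cL_y
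\]
is generically an isomorphism. Let $D_b\ge0$ be the divisor of $\det u$. Since all $c_1(\cL_y\otimes\cL_{y'}^{-1})$ vanish, $r[D_b]=-\lambda(\cG)|_{M_b}$. In particular the degree of $D_b$ does not depend on $b$. So if the lemma fails, then $D_b=0$ for all general $b$.

In that case $u$ is an isomorphism in codimension one between reflexive sheaves, hence an isomorphism. As there are no nonzero maps between distinct $\cL_y$, the subsheaf $\cG_b$ equals $\bigoplus_{y\in I}\cL_y$. It is therefore preserved by $p_*\cO_W|_{M_b}$. Thus the multiplication map $p_*\cO_W\otimes\cG\to\cQ/\cG$ vanishes on the general fiber. Its target is torsion-free, so it is zero, and $\cG$ is the direct image of a subsheaf of $\cR$. But $\cR$ has generic rank one on the integral scheme $W$. This forces $\ell=0$ or $\ell=r$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $\eta=\eta_X+c\eta_Z$ with $c>0$, and let $K$ be a compact set of K\"ahler classes on $M$. There is a $t_0$ such that $\cQ$ is slope-stable for $\omega+t\eta$ whenever $\omega\in K$ and $t\ge t_0$.
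\end{proposition}

\begin{proof}
Choose an ample divisor $H$ on $M$ such that each of the untwisted bundles
\[
\textstyle(\bigwedge^\ell\cQ)^{\otimes r}\otimes\det(\cQ)^{-\ell},\qquad0<\ell<r,
\]
embeds in a sum of copies of $\cO(H)$. Choose $\epsilon>0$ such that $\omega-\epsilon H$ is K\"ahler for all $\omega\in K$.

Let $\cG$ be as in Lemma~\ref{lem:fiber}, and put $\lambda=\lambda(\cG)$. The inclusion $\det\cG\to\bigwedge^\ell\cQ$ shows that $H-\lambda$ is effective or zero. Since $\eta$ is nef,
\[
\lambda\,\eta^j\omega^{4n-1-j}\le H\,\eta^j\omega^{4n-1-j}\qquad(0\le j<2n).
\]
Next, $\eta^{2n+1}=0$ and $\eta^{2n}=\binom{2n}{n}c^n[M_b]$. A nonzero effective divisor on $M_b$ has $H$-degree at least $1$, hence $\omega$-degree at least $\epsilon^{2n-1}$. So Lemma~\ref{lem:fiber} gives
\[
\lambda\,\eta^{2n}\omega^{2n-1}\le-c^n\epsilon^{2n-1}.
\]
Expanding in $t$, we obtain for $t\ge1$
\[
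\lambda\,(\omega+t\eta)^{4n-1}\le-c^n\epsilon^{2n-1}t^{2n}+Ct^{2n-1},
\]
with $C$ independent of $\cG$ and of $\omega\in K$. The right-hand side is negative for large $t$.
\end{proof}

\subsection{Matching the K\texorpdfstring{\"a}{a}hler cones}
By Lemma~\ref{lem:spectral}, the results of Section~\ref{sec:kernels} apply to $\cE=\cQ$. Let $\psi$ be the isometry of Proposition~\ref{prop:deform}.

\begin{lemma}\label{lem:cones}
For one choice of the sign of $\psi$, we have $\psi(\eta_X)=c\eta_Z$ with $c>0$, and $\psi$ sends some K\"ahler class to a K\"ahler class.
\end{lemma}

\begin{proof}
Let $h_X,h_Z$ be ample classes and $b\in B^\circ$. By Lemma~\ref{lem:spectral}, $\cEnd\,\cQ|_{M_b}$ is a sum of line bundles with $c_1=0$, so $\kappa_2(\cQ)|_{M_b}=0$. In the following integral only the $\rH^2\otimes\rH^2$ component of $\kappa_2(\cQ)$ contributes, so \eqref{eq:fujiki} gives
\[
0=\int_M\kappa_2(\cQ)\,\eta_X^nh_X^{n-1}\,\eta_Z^nh_Z^{n-1}
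=(n!)^2(\eta_X,h_X)^{n-1}(\eta_Z,h_Z)^{n-1}(\psi_0\eta_X,\eta_Z).
\]
Thus $\psi(\eta_X)$ and $\eta_Z$ are orthogonal nonzero isotropic vectors in the Lorentzian space $\rH^{1,1}(Z,\bbR)$. They are therefore proportional, and we choose the sign so that $c>0$.

Now $(\psi h_X,\eta_Z)=c^{-1}(h_X,\eta_X)>0$. So $\psi h_X=d\,h_Z+N$, where $d>0$ and $N$ is a real multiple of a divisor class with $(N,\eta_Z)=0$. We claim that $N$ is numerically trivial on every fiber of $\pi_Z$. In Picard rank two this is clear, since then $N\in\bbR\eta_Z$. In general, \eqref{eq:fujiki} gives $Nh_Z^{n-1}=N^2h_Z^{n-2}=0$ on each fiber. On an integral projective $n$-fold these two equations imply numerical triviality, by the Hodge index theorem \cite[Theorem 9.6.3]{Kle}.

Hence $\psi h_X$ is relatively ample. For $t\gg0$, both $h_X+t\eta_X$ and its image $\psi h_X+tc\eta_Z$ are K\"ahler.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)} and {\rm(ii)}]
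Part (i) is contained in Lemma~\ref{lem:spectral}. By Lemma~\ref{lem:cones}, there is an open ball $U$ whose closure lies in $\Kah(X)\cap\psi^{-1}\Kah(Z)$. Apply Proposition~\ref{prop:stable} to
\[
K=\{\omega+\psi(\omega):\omega\in\overline U\},\qquad\eta=\eta_X+\psi(\eta_X),
\]
taking $t_0>0$, and let $\cC=\bbR_{>0}\cdot(U+t_0\eta_X)$. For $\omega\in\cC$, both $\omega$ and $\psi(\omega)$ are K\"ahler, and $\cQ$ is slope-stable for their sum. The statement on $\kappa(\cQ)$ is Proposition~\ref{prop:deform}(ii).
\end{proof}

\section{Comparison with the extended Mukai lattice}\label{sec:llv}

A Brauer class is topologically trivial exactly when there is a topological line bundle twisted by it. If this holds for the twist of $\cE$, a choice of B-field defines a twisted Chern character, which has the form $\kappa(\cE)\exp(\beta)$ with $\beta\in\rH^2(M,\bbQ)$. Whatever the choice, the cohomological transform of $\cE$ is therefore LLV-equivariant if and only if the transform $\Psi_\cE$ with kernel $\kappa(\cE)\sqrt{\td(M)}$ is.

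\begin{proposition}\label{prop:llv}
In the setting of Section~\ref{sec:kernels}, suppose that the twist of $\cE$ is topologically trivial and that $X$ has Picard rank at least two. Then $\Psi_\cE$ is an LLV-equivariant isometry, and $\widetilde\Psi_\cE$ restricts to $\pm\psi$ on $\rH^2(X)$.
\end{proposition}

\begin{proof}
Represent the germ $S$ of Proposition~\ref{prop:deform} by a small ball. Let $P_s$ be the projective bundle on $X_s\times Z_s$, and let $\sigma_s$ be a generator of $\rH^{2,0}(X_s)$ depending holomorphically on $s$.

We first find points near $0$ where $X_s,Z_s$ are projective and $P_s$ is untwisted. By assumption, $\bbP(\cE)$ is the projectivization of a topological vector bundle $V$ of rank $r$. Write $c_1(V)=c_X+c_Z$. Choose integral ample classes $h_X,h_Z$ such that $h_X$ and $\psi^{-1}h_Z$ are linearly independent. The equations
\[
(\sigma_s,h_X+\epsilon c_X)=0,\qquad(\psi\sigma_s,h_Z+\epsilon c_Z)=0
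\]
hold at $(s,\epsilon)=(0,0)$, where their differentials in $s$ are independent by the local Torelli theorem. For $\epsilon=1/(rN)$ with $N$ a large integer, they therefore have a solution $s$, which tends to $0$ as $N\to\infty$. At such a point, $c_X+rNh_X$ and $c_Z+rNh_Z$ are integral $(1,1)$-classes of positive square, so $X_s$ and $Z_s$ are projective. Up to sign, the Brauer class of $P_s$ is the image of $c_1(V)\bmod r\in\rH^2(M,\mu_r)$; see \cite[Section 4]{Cal}. This class is the reduction of a divisor class on $X_s\times Z_s$, so its image vanishes by the Kummer sequence. Thus $P_s=\bbP(E_s)$ for an algebraic vector bundle $E_s$.

Next, $E_s$ induces an equivalence if $s$ is close to $0$. We use the openness argument of Addington, recorded in \cite[Proposition 2.2]{KK}. Lift the projective bundle on $\cX\times_S\cZ$ to a twisted vector bundle $\mathbf E$. Its twist is pulled back from the two factors, since $\rH^2(M,\mu_r)=\rH^2(X,\mu_r)\oplus\rH^2(Z,\mu_r)$. Let $p_{ij}$ be the projections from $\cX\times_S\cX\times_S\cZ$. Restriction to the diagonal, the trace and relative Serre duality give a morphism of twisted coherent complexes on $\cX\times_S\cX$,
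\[
Rp_{12*}(p_{13}^*\mathbf E\otimes p_{23}^*\mathbf E^\vee)[2n]\longrightarrow\cO_\Delta.
\]
It commutes with base change. On a projective fiber it is the map of kernels giving the counit $\Phi^L\Phi\to\mathrm{id}$, where $\Phi$ is the Fourier--Mukai functor and $\Phi^L$ is its left adjoint. So it is an isomorphism at $s=0$. The support of its cone is proper over $S$, so it is an isomorphism for all $s$ near $0$. Hence $\Phi_{E_s}$ is fully faithful. It is then an equivalence, as $X_s$ and $Z_s$ have the same dimension and trivial canonical bundles \cite{Bri}.

Parallel transport preserves the LLV algebras and the Todd classes, and it identifies $\kappa(\cE)$ with $\ch(E_s)\exp(-c_1(E_s)/r)$. By Theorem~\ref{thm:taelman} and the sentence following it, $\Psi_\cE$ is an LLV-equivariant isometry, and it induces an equivariant isometry $\widetilde\Psi_\cE$.

Finally, the kernel of $\Psi_\cE$ is of Hodge type at every $s\in S$, so $\Psi_\cE$ intertwines the Weil operators of $X_s$ and $Z_s$. Equivariance gives
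\[
\widetilde\Psi_\cE(\sigma_s)\in\rH^{2,0}(Z_s)=\bbC\,\psi(\sigma_s).
\]
The lines $\bbC\sigma_s$ are Zariski dense in an irreducible quadric spanning $\rH^2(X,\bbC)$. Hence $\widetilde\Psi_\cE$ maps $\rH^2(X)$ to $\rH^2(Z)$, and the quadric lies in a single eigenspace of $\psi^{-1}\widetilde\Psi_\cE|_{\rH^2}$. This isometry is thus a scalar, so it is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
Let $\tau$ be a $C^\infty$ section of $\pi_1$. Then $\pi_1$ is a submersion along the image of $\tau$. By Section~\ref{sec:poincare}, the map $x\mapsto(x,\tau(\pi_X(x)))$ lands in the locus where $\cP_1$ is invertible. The pullback of $\cP_1$ is a topological $\alpha_X$-twisted line bundle on $X$, so $\alpha_X$ is topologically trivial. The same argument applies to $\alpha_Z$. Since $\Pic(X)$ contains both an ample class and the isotropic class $\eta_X$, it has rank at least two. Proposition~\ref{prop:llv} now applies to $\cQ$.
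\end{proof}

\begin{remark}
Theorem~\ref{thm:main} supplies all the hypotheses of \cite[Theorem 2.17]{HS}, including its Assumption 1, and that is the assertion of \cite[Theorem 5.8]{HS}. For examples of the diagram \eqref{eq:diagram} and for the applications to $\OG$-type, which we do not reprove, see \cite[Sections 5 and 6]{HS}.
\end{remark}

\end{document}
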